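\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Sharp zero-free regions for multiplicative functions]{Sharp zero-free regions for multiplicative functions with small partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multiplicative function such that $|\Lambda_f|\le D\Lambda$, and whose partial sums save a power of $x$. We determine how quickly the zeroes of $L(s,f)$ can approach the line $\Re(s)=1$. Clusters of $D$ zeroes obey an analogue of Siegel's theorem, and this is best possible. Clusters of $D-1$ zeroes obey no restriction at all. Consequently, the prime number theorem for $f$ saves every power of $\log x$ when $D=1$, and no more in general, whereas it has no rate when $D\ge2$ or when the partial sums save less than a power. We also construct pairs of Euler products with well-behaved Rankin--Selberg convolutions for which the zero-free region of Harcos and Thorner is optimal. By contrast, we prove the classical zero-free region for $L(s,\pi\times\pi')$ whenever $\pi$ is self-dual or conjugate self-dual up to a twist. The constructions use the recently established quasi-Riemann hypothesis.
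\end{abstract}

\maketitle

\section{Introduction}

\subsection{A heuristic picture}\label{sec:heuristic}
Let $f$ be a multiplicative function that takes values in the unit disc and has small partial sums. Suppose that $L(s,f)=\sum_{n\ge1}f(n)/n^s$ vanishes at $1-\delta+it$, with $\delta$ tiny. The logarithmic structure theorem of Koukoulopoulos \cite{K26}, applied to $f(n)n^{-it}$, then says that $f(p)$ is usually close to $-p^{it}$ for $|t|^C<p<e^{1/\delta}$. How small can $\delta$ be?

For Dirichlet characters one answers this by squaring $f$, since $f(p)^2$ cannot imitate $p^{2it}$. In general nothing is known about $f^2$. The same difficulty arises for Rankin--Selberg $L$-functions, where the classical zero-free region is a well-known open problem.

There is, however, a second constraint. We expect each zero $\rho$ to contribute $-p^{\rho-1}$ to the local average of $f(p)$. Our zero thus uses up all but $1-p^{-\delta}\approx\delta\log p$ of the room allowed by the inequality $|f(p)|\le1$. An earlier zero $1-\delta_0+it_0$ still requires the amount $p^{-\delta_0}$. Taking $p=|t|^C$ suggests that
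\begin{equation}\label{eq:heuristic}
\delta\log|t|\gtrsim|t|^{-C\delta_0}.
\end{equation}
This restriction should disappear if $|f(p)|$ may exceed $1$, or if the influence of the earlier zero can be switched off.

We prove these predictions. We also show that \eqref{eq:heuristic} cannot be improved, apart from the value of $C$.

\subsection{The class $\CF_D$}
For a multiplicative function $f$, define $\Lambda_f$ by $f\log=\Lambda_f*f$. Given $D\in\mathbb N$, let $\CF_D$ consist of those $f$ for which
\begin{equation}\label{eq:class}
|\Lambda_f|\le D\Lambda\qquad\text{and}\qquad\sum_{n\le x}f(n)\ll x^{1-\eta}\quad(x\ge1)
\end{equation}
for some $\eta\in(0,1/2]$. This is the union over $Q$ of the classes $\CF_D^{\mathrm{strong}}(Q)$ of \cite{K26}. If $f\in\CF_D$, then $|f|\le\tau_D$, and $L(s,f)$ has at most $D$ zeroes on the line $\Re(s)=1$, counted with multiplicity \cite{KS}. Moreover, by \cite{K13,KS,Sa},
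\begin{equation}\label{eq:KS}
E_f(x):=\sum_{p\le x}f(p)\log p+\sum_{\substack{L(\rho,f)=0\\ \Re(\rho)=1}}\frac{x^\rho}{\rho}=o(x).
\end{equation}
Throughout, $s=\sigma+it$, and $B(z,r)$ is the disc of centre $z$ and radius $r$.

\subsection{New results}
Our first theorem is a form of Siegel's theorem valid in all of $\CF_D$.

\begin{theorem}\label{thm:siegel}
Let $f\in\CF_D$ and $\eps>0$. If $|t|$ is large enough in terms of $f$ and $\eps$, then
\begin{equation}\label{eq:siegel}
\max_{0\le j<D}|L^{(j)}(1+it,f)|\ge|t|^{-\eps},
\end{equation}
and $L(s,f)$ has at most $D-1$ zeroes in $B(1+it,|t|^{-\eps})$. If $D=1$, then
\[
E_f(x)\ll_{f,A}\frac{x}{(\log x)^A}\qquad(x\ge2)
\]
for every $A>0$.
\end{theorem}

The next two theorems use the following statement, which is the main theorem of the recent preprint \cite{OAI}:
\begin{equation}\tag{H}
\text{no Dirichlet $L$-function vanishes in the half-plane $\sigma>7/8$.}
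\end{equation}
We display it as a hypothesis so that the dependence is clear. It is not used in Theorems \ref{thm:siegel} and \ref{thm:classical}.

\begin{theorem}\label{thm:sharp}
Assume {\rm(H)}. Let $\eps(\cdot)$, $\Delta(\cdot)$ and $\xi(\cdot)$ be positive functions tending to $0$ at infinity, and let $A(\cdot)$ tend to infinity. There are multiplicative functions $f$ as follows, none of whose Dirichlet series vanishes on the line $\sigma=1$.
\begin{enumerate}
\item[(a)] The function $f$ is completely multiplicative, $|f|=1$, and
\[
\sum_{n\le x}f(n)\chi(n)\ll q^{1/4}x^{0.98}
\]
for all characters $\chi\bmod q$. The series $L(s,f)$ has zeroes $1-\delta_j+it_j$ with $t_j\to\infty$ and $\delta_j\le t_j^{-\eps(t_j)}$. Moreover, $E_f(x)\ne O(x/(\log x)^{A(x)})$.
\item[(b)] Given $D\ge2$, we have $f\in\CF_D$. The series $L(s,f)$ has zeroes $1-\delta_j+it_j$ of multiplicity at least $D-1$ with $t_j\to\infty$ and $\delta_j\le\Delta(t_j)$. Moreover, $E_f(x)\ne O(\xi(x)x)$.
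\item[(c)] Given a concave function $w:[0,\infty)\to[0,\infty)$ with $w(u)=o(u)$, we have $|\Lambda_f|\le\Lambda$ and $\sum_{n\le x}f(n)\ll xe^{-w(\log x)}$, but $E_f(x)\ne O(\xi(x)x)$.
\end{enumerate}
\end{theorem}

\begin{rem*}
The $D$-fold convolution of the function in (a) lies in $\CF_D$. Hence, for every $D$, neither the radius $|t|^{-\eps}$ nor the number $D-1$ in Theorem \ref{thm:siegel} can be improved. Taking $w(u)=\sqrt u$ in (c) shows that \eqref{eq:KS} has no rate in any of the classes $\CF_{A,D}(Q)$ of \cite{K26} with $Q$ large enough.
\end{rem*}

We now turn to Rankin--Selberg $L$-functions. Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of $\GL(n)$ and $\GL(n')$ over a number field. Harcos and Thorner \cite{HT1} proved that $L(s,\pi\times\pi')\ne0$ for $\sigma\ge1-c(|t|+1)^{-\eps}$, where $c=c(\pi,\pi',\eps)>0$ is ineffective. One would like to replace $(|t|+1)^{-\eps}$ by $1/\log(|t|+3)$. We show that no improvement follows from the Ramanujan conjecture together with the continuation and growth of the usual auxiliary $L$-functions near $\sigma=1$.

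Given matrices $A_p\in\SU(n)$ and $A_p'\in\SU(n')$, a representation $r$ of $\SU(n)\times\SU(n')$ and a Dirichlet character $\chi$, put
\[
L(s,r,\chi)=\prod_p\det\big(1-r(A_p,A_p')\chi(p)p^{-s}\big)^{-1}.
\]
We write $L(s,A\times A')$ when $r$ is the tensor product of the two standard representations and $\chi=1$. Call $r$ \emph{$k$-admissible} if
\[
r=S_\lambda(V)\otimes S_\mu(V^*)\otimes W.
\]
Here $V$ is the standard representation of either factor, and $S_\lambda,S_\mu$ are Schur functors with $0\le|\lambda|,|\mu|\le k$. The representation $W$ is trivial, or is the standard representation of the other factor, or is its dual. Let $e(r)$ be the multiplicity of the trivial representation in $r$.

\begin{theorem}\label{thm:barrier}
Assume {\rm(H)}. Let $k\ge1$, let $n,n'\ge2k+1$, and let $\eps(\cdot)$ be a positive function tending to $0$. There are matrices $A_p\in\SU(n)$ and $A'_p\in\SU(n')$ with the following properties.
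\begin{enumerate}
\item[(a)] For every $k$-admissible $r$ and every $\chi\bmod q$, the quotient $L(s,r,\chi)/L(s,\chi)^{e(r)}$ is holomorphic for $\sigma>0.96$, and is $\ll(q(|t|+3))^{1/4}$ there.
\item[(b)] $L(s,A\times A')$ has zeroes $1-\delta_j+it_j$ with $t_j\to\infty$ and $\delta_j\le t_j^{-\eps(t_j)}$.
\end{enumerate}
\end{theorem}

For $k=1$, part (a) covers the twists of the two standard $L$-functions and of the Rankin--Selberg products $A\times\bar A$, $A'\times\bar A'$, $A\times A'$ and $A\times\bar A'$. Larger $k$ adds symmetric and exterior powers of either factor, and their convolutions with the other one.

A symmetry of just one factor changes the answer. Below, $C(\cdot)$ is the analytic conductor and $\pi[t]=\pi\otimes|\det|^{it}$.

\begin{theorem}\label{thm:classical}
Let $K$ be a number field, $\iota$ an automorphism of $K$, and $\omega$ a unitary Hecke character. Let $\pi$ and $\pi'$ be unitary cuspidal representations of $\GL_n(\mathbb A_K)$ and $\GL_{n'}(\mathbb A_K)$ such that
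\[
\pi^\iota\cong\tilde\pi\otimes\omega
\]
and $L(s,\pi\times\pi')$ is entire. There is an effective constant $c=c(n,n',[K:\mathbb Q])>0$ such that $L(s,\pi\times\pi')$ has at most one zero in the region
\begin{equation}\label{eq:standard}
\sigma\ge1-\frac{c}{\log\big(C(\pi)C(\pi')C(\omega)(|t|+3)\big)}.
\end{equation}
If this zero exists, then it is simple, and its ordinate $\gamma$ satisfies $\pi'[\gamma]^\iota\cong\tilde{\pi'[\gamma]}\otimes\bar\omega$.
\end{theorem}

The theorem applies to the cuspidal transfers from unitary groups and from similitude groups, with $\pi'$ arbitrary. When $L(s,\pi\times\pi')$ has a pole, the classical region is already known \cite{HuT}.

We do not settle the problem for arbitrary automorphic pairs. The Euler products of Theorem \ref{thm:barrier} are not claimed to be automorphic, or to satisfy a functional equation. The theorem shows that a solution must use more than the properties listed in its part (a).

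\subsection{Relation to earlier work}
Relation \eqref{eq:KS} originates with Koukoulopoulos \cite{K13} for $D=1$. It was extended to all $D$ by Koukoulopoulos and Soundararajan \cite{KS} and by Sachpazis \cite{Sa}. These results, and the uniform theorem of \cite{K26}, describe the effect on the primes of zeroes close to the line $\sigma=1$. They leave open how close such zeroes can be. Theorems \ref{thm:siegel} and \ref{thm:sharp} answer this question. In particular, the uniform version of \eqref{eq:KS} anticipated in \cite[\S1.4]{K26} for general $D$ must retain a dependence on these zeroes.

The proof of Theorem \ref{thm:siegel} adapts Goldfeld's proof of Siegel's theorem \cite{Go}. The device of using a shift of a fixed zero comes from \cite{HT1}. There, positivity is supplied by Rankin--Selberg theory. Here it comes from $|\Lambda_f|\le D\Lambda$, which is why the conclusion concerns $D$ zeroes at a time. Thorner \cite{Th} has recently extended the region of \cite{HT1} to varying $\pi$.

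Our constructions follow the outline that Diamond, Montgomery and Vorhauer \cite{DMV} used for Beurling primes. One multiplies entire functions placed at widely separated heights, and then discretizes at random. We have to work with the ordinary primes, which is where (H) enters. We also have to respect the bound $|f(p)|\le1$ while almost attaining it. This is achieved by the telescoping inequality \eqref{eq:telescope}.

The classical region for $L(s,\pi\times\pi')$ was known when one factor is self-dual up to a twist by $|\det|^{it}$ (see Brumley's appendix to \cite{Hu}). It was also known when the $L$-function itself is self-dual, and for twists of $\pi\times\tilde\pi$; see \cite{HT2} and the references there. Theorem \ref{thm:classical} extends the first of these cases by the same method, which is that of \cite{HR}.

\section{Preliminary estimates}

We write $T=|t|+3$.

\begin{lemma}\label{lem:growth}
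If $f$ satisfies \eqref{eq:class}, then $L(s,f)$ is holomorphic for $\sigma>1-\eta$, and
\[
L(s,f)\ll_f T^{\max\{0,1-\sigma\}/\eta}(\log T)^D\qquad(1-\eta/2\le\sigma\le2).
\]
\end{lemma}

\begin{proof}
Let $X=T^{1/\eta}$. Since $|f|\le\tau_D$, the terms with $n\le X$ contribute $\ll X^{\max\{0,1-\sigma\}}(\log X)^D$. By partial summation, the others contribute $\ll TX^{1-\eta-\sigma}=X^{1-\sigma}$.
\end{proof}

\begin{lemma}\label{lem:primes}
Assume {\rm(H)}. For $\chi\bmod q$, $\tau\in\mathbb R$ and $x\ge2$, we have
\[
\sum_{p\le x}\frac{\chi(p)\log p}{p^{i\tau}}=1_{\chi=\chi_0}\int_1^x\frac{\mathrm{d}v}{v^{i\tau}}+O\big(x^{0.9}\log(q(|\tau|+3))\big).
\]
\end{lemma}

\begin{proof}
By (H) and the partial fraction expansion of $L'/L$, we have
\[
-\frac{L'}{L}(s,\chi)=\frac{1_{\chi=\chi_0}}{s-1}+O(\log(qT))\qquad(0.89\le\sigma\le2).
\]
Apply Perron's formula to $-(L'/L)(s+i\tau,\chi)$, truncated at a height in $[x,x+3]$ whose distance from $|\tau|$ is at least $1$. Then move the contour to $\sigma=0.89$. If the pole lies outside the contour, the stated main term is $O(1)$. Higher prime powers contribute $O(\sqrt x)$.
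\end{proof}

\begin{lemma}\label{lem:random}
Let $X_p$ be independent, uniformly bounded complex random variables of mean $0$. Almost surely,
\begin{equation}\label{eq:random}
\sum_{p\le x}X_p\chi(p)p^{-i\tau}\ll x^{0.6}\log(q(|\tau|+3))
\end{equation}
uniformly for $x\ge2$, $\chi\bmod q$ and $\tau\in\mathbb R$. In that event, $\sum_pX_p\chi(p)p^{-s}$ is holomorphic for $\sigma>0.96$, and is $\ll(\log qT)^{0.8}$ there.
\end{lemma}

\begin{proof}
Let $x$ be an integer and $\tau\in x^{-1}\mathbb Z$. By Hoeffding's inequality, the sum exceeds $x^{0.6}\log(q(|\tau|+3))$ in modulus with probability at most
\[
4\exp\big(-c\,x^{0.2}\log^2(q(|\tau|+3))\big),
\]
where $c>0$ is fixed. This is summable over $(x,q,\chi,\tau)$, so the Borel--Cantelli lemma applies. The derivative of the sum in $\tau$ is $O(x)$, and so \eqref{eq:random} follows for all real $\tau$.

For the last claim, bound the terms with $p\le y=(\log qT)^{20}$ trivially by $O(y^{0.04})$. Treat the remaining terms by partial summation, using \eqref{eq:random} with $\tau=t$.
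\end{proof}

\begin{lemma}\label{lem:omega}
Let $\tau\ge1$. If $|\sum_{x<p\le2x}f(p)p^{-i\tau}\log p|\ge x/2$, then there is $v\in[x,2x]$ such that $|\sum_{p\le v}f(p)\log p|\ge x/(6\tau)$.
\end{lemma}

\begin{proof}
By partial summation, the first sum is at most $2+\tau\log2\le3\tau$ times the maximum of the second.
\end{proof}

\section{Proof of Theorem \ref{thm:siegel}}

Set $\fm(t)=\max_{0\le j<D}|L^{(j)}(1+it,f)|$. The following proposition is the rigorous form of \eqref{eq:heuristic}.

\begin{proposition}\label{prop:repulsion}
Let $f$ satisfy \eqref{eq:class}, and let $\rho_0=\beta_0+i\gamma_0$ be a zero of $L(s,f)$ with $1-\eta/4\le\beta_0\le1$. For all large $|t|$, we have
\[
\fm(t)\gg_{f,\rho_0}T^{-68D(1-\beta_0)/\eta}(\log T)^{-13D}.
\]
\end{proposition}

\begin{proof}
Let $\tau=t-\gamma_0$, and define
\[
G(s)=\zeta(s)^{2D}L(s+it,f)L(s-it,\bar f),\qquad Z(s)=G(s)^2G(s+i\tau)G(s-i\tau).
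\]
For $\sigma>1$, we have
\[
\log Z(s)=\sum_{n\ge2}\frac{\big(2D\Lambda(n)+2\Re(\Lambda_f(n)n^{-it})\big)\big(2+2\cos(\tau\log n)\big)}{n^s\log n}.
\]
Hence $Z(s)=\sum_nz(n)/n^s$ with $z(n)\ge0$ and $z(1)=1$. Taking $x=T^{68D/\eta}$, we obtain
\begin{equation}\label{eq:goldfeld}
\frac1e\le\sum_n\frac{z(n)e^{-n/x}}{n^{\beta_0}}=\frac1{2\pi i}\int_{(2)}Z(s)\Gamma(s-\beta_0)x^{s-\beta_0}\dee s.
\end{equation}

We move the contour to $\sigma=1-\eta/2$. The function $G(s-i\tau)$ contains the factor $L(s+i\gamma_0,f)$, which cancels the pole of $\Gamma(s-\beta_0)$ at $\beta_0$. So the only possible poles are $1$ and $1\pm i\tau$.

At distance at least $\eta/4$ from these points, each of the $8D+8$ factors of $Z(s)$ is $\ll T+|\mathrm{Im}(s)|$. The new integral is therefore $\ll T^{16D}x^{-\eta/4}\le1/T$. By Stirling's formula, the residues at $1\pm i\tau$ are $\ll T^{16D}xe^{-|\tau|}$. Thus, for large $|t|$, the residue at $1$ is at least $1/3$ in modulus.

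We bound this residue by integrating over the circle $|s-1|=1/\log T$. The function
\[
Y(s)=G(s+i\tau)G(s-i\tau)\Gamma(s-\beta_0)
\]
is holomorphic on and inside this circle. Its factors $L(s+i\gamma_0,f)\Gamma(s-\beta_0)$ and $L(s-i\gamma_0,\bar f)$ do not depend on $t$. Lemma \ref{lem:growth} and the standard bound for $\zeta$ thus give $Y(s)\ll(\log T)^{6D}$. We also have $x^{s-\beta_0}\ll x^{1-\beta_0}$.

Write $L(s+it,f)=P(s)+R(s)$, where $P$ is the Taylor polynomial at $s=1$ of degree less than $D$. Then $L(s-it,\bar f)=P^*(s)+R^*(s)$, with $P^*(s)=\overline{P(\bar s)}$ and $R^*$ defined similarly. On the circle, $P,P^*\ll\fm(t)$. Moreover, all four functions are $\ll(\log T)^D$ there, by Lemma \ref{lem:growth} and Cauchy's estimates.

Now expand
\[
G^2=\zeta^{4D}(P+R)^2(P^*+R^*)^2.
\]
The term $\zeta^{4D}R^2(R^*)^2$ is holomorphic at $1$, so it does not contribute to the residue. Every other term is $\ll\fm(t)(\log T)^{7D}$. We conclude that $1\ll\fm(t)x^{1-\beta_0}(\log T)^{13D}$, as required.
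\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
Let $\kappa=\min\{\eta/4,\eps\eta/(136D)\}$. If $L(s,f)$ has a zero with real part at least $1-\kappa$, then \eqref{eq:siegel} follows from Proposition \ref{prop:repulsion}.

Otherwise, $\log L(s,f)$ is holomorphic on $B(s_0,\kappa)$, where $s_0=1+1/\log T+it$. Its real part is at most $O(\log T)$ there, and $|\log L(s_0,f)|\le D\log\log T+O(1)$. The Borel--Carath\'eodory theorem gives $(L'/L)(s,f)\ll_{f,\kappa}\log T$ on $B(s_0,\kappa/2)$. Hence
\[
|L(1+it,f)|\gg|L(s_0,f)|\gg(\log T)^{-D},
\]
and \eqref{eq:siegel} holds in this case too.

Next, suppose that $\rho_1,\dots,\rho_D$ are zeroes in $B(1+it,|t|^{-\eps})$. Write $L(s,f)=H(s)\prod_i(s-\rho_i)$. On the circle $|s-1-it|=1/\log T$ we have $H(s)\ll(\log T)^{2D}$. Every derivative of $\prod_i(s-\rho_i)$ of order less than $D$ is $O(|t|^{-\eps})$ at $1+it$. So Cauchy's estimates give $\fm(t)\ll|t|^{-\eps}(\log T)^{3D}$. This contradicts \eqref{eq:siegel} with $\eps/2$ in place of $\eps$.

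Finally, let $D=1$, and put $U=(\log x)^{2A+4}$ and $\eps=1/(4A+8)$. For large $|t|$, we have $|L(1+it,f)|\ge|t|^{-\eps/2}$, as well as $L'(s,f)\ll(\log T)^2$ when $|\sigma-1|\le|t|^{-\eps}$. Thus $L(s,f)\ne0$ and $(L'/L)(s,f)\ll|t|^\eps$ in this range. For bounded $t$, there is a fixed strip to the left of $\sigma=1$ whose only zeroes are on that line.

We may therefore apply Perron's formula to $-L'/L$, truncated at height $U$, and move the contour to $\sigma=1-U^{-\eps}=1-(\log x)^{-1/2}$. This gives
\[
E_f(x)\ll\frac{x(\log x)^2}{U}+xU^{\eps-1}+xe^{-\sqrt{\log x}}U^\eps\log U+\sqrt x\ll\frac{x}{(\log x)^A}.\qedhere
\]
\end{proof}

\section{Prescribing zeroes}

\subsection{From entire functions to Euler products}
Let $t_1\ge100$ and $t_{j+1}\ge t_j^2$, and put
\[
\ell_j=\log t_j,\qquad y_j=\ell_j^{20}.
\]
We consider real functions $k_j\in C^2([0,\infty))$ with the following three properties. All implied constants are independent of $j$.
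\begin{enumerate}
\item[(i)] We have $k_j(0)=0$ and $k_j,k_j',k_j''\ll1$.
\item[(ii)] We have $\sum_{j:\,y_j<p}|k_j(\log p)|\le2$ for all primes $p$.
\item[(iii)] The function
\[
\Phi_j(z)=\exp\Big(\int_0^\infty k_j(u)e^{-zu}\frac{\mathrm{d}u}u\Big)\qquad(\Re(z)>0)
\]
extends holomorphically to $\Re(z)>-0.04$, where $\Phi_j(z)=1+O\big(t_j^{0.09}/(1+|z|)\big)$.
\end{enumerate}
Given such functions, we define
\begin{equation}\label{eq:m}
m(p)=\sum_{j:\,y_j<p}k_j(\log p)p^{it_j},\qquad M(s,\chi)=\exp\Big(\sum_p\frac{m(p)\chi(p)}{p^s}\Big).
\end{equation}

\begin{proposition}\label{prop:transfer}
Assume {\rm(H)} and {\rm(i)--(iii)}. For every $\chi\bmod q$, the function $M(s,\chi)$ extends holomorphically to $\sigma>0.96$, and $M(s,\chi)\ll(qT)^{1/5}$ there. The zeroes of $M(s,1)$ in this half-plane are those of the functions $\Phi_j(s-1-it_j)$.
\end{proposition}

\begin{proof}
We may assume that $\sigma\le2$. Put $Q=qT$ and $z_j=s-1-it_j$. For $\sigma>1$, let
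\[
E_j(s)=\sum_{p>y_j}\frac{k_j(\log p)\chi(p)}{p^{s-it_j}}-1_{\chi=\chi_0}\int_0^\infty k_j(u)e^{-z_ju}\frac{\mathrm{d}u}u.
\]
By (i), Lemma \ref{lem:primes} and partial summation, $E_j$ extends holomorphically to $\sigma>0.9$.

To bound it for $\sigma>0.96$, let $Y=\max\{\ell_j,\log Q\}^{20}$. Split the sum at $p=Y$ and the integral at $u=\log Y$. By Lemma \ref{lem:primes} with $\tau=t-t_j$, the difference of the two tails is
\[
\ll Y^{-0.06}\log(Qt_j)\ll\ell_j^{-0.2}.
\]
The two initial segments are trivially $\ll Y^{0.04}$. This gives $E_j\ll(\log Q)^{0.8}$ for the $O(\log\log(3Q))$ indices $j$ with $\ell_j<2\log Q$.

If $\ell_j\ge2\log Q$, then $Y=y_j$, so the initial sum is empty. In addition, $|z_j|\ge t_j/2$. By (i), the function $k_j(u)/u$ and its derivative are bounded. Integrating by parts, we find that the initial integral is $\ll\ell_j/t_j$. Thus $E_j\ll\ell_j^{-0.2}$ for these indices.

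Since $\ell_{j+1}\ge2\ell_j$, the series $E=\sum_jE_j$ converges locally uniformly for $\sigma>0.96$, and $E\ll(\log Q)^{0.9}$. By (ii), we may interchange the sums over $p$ and $j$ when $\sigma>1$. Hence
\[
M(s,\chi)=e^{E(s)}\quad(\chi\ne\chi_0),\qquad M(s,\chi_0)=e^{E(s)}\prod_j\Phi_j(z_j).
\]
By (iii), the factors with $t_j>2T$ are $1+O(t_j^{-0.91})$. So the product converges locally uniformly, and it vanishes only where one of its factors does. There are $O(\log\log(3T))$ other factors, each of which is $O(t_j^{0.09})$. The product of the corresponding $t_j$ is at most $(2T)^2$. Therefore $\prod_j\Phi_j(z_j)\ll T^{0.19}$, and the proposition follows.
\end{proof}

We shall use the following consequence of Perron's formula, truncated at height $x^{1/30}$ and shifted to $\sigma=0.961$. Suppose that $|g|\le\tau_2$, and that $L(s,g)$ is holomorphic and $\ll(qT)^{1/4}$ for $\sigma>0.96$. Then
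\begin{equation}\label{eq:perron}
\sum_{n\le x}g(n)\ll q^{1/4}x^{0.98}.
\end{equation}

\subsection{The extremal construction}
The next lemma shows that \eqref{eq:heuristic} is attained.

\begin{lemma}\label{lem:extremal}
Assume {\rm(H)}. Let $\delta_0=1/100$, and define
\[
\delta_j=t_j^{-\delta_{j-1}/8},\qquad x_j=e^{1/(20\delta_j)}\qquad(j\ge1),
\]
where each $t_j$ is sufficiently large in terms of the preceding choices. There are functions $k_j$ satisfying {\rm(i)--(iii)} such that:
\begin{enumerate}
\item[(a)] $|m(p)|\le1$ for all $p$;
\item[(b)] $M(s,1)$ vanishes at every point $1-\delta_j+it_j$, and has no zero with $\sigma\ge1$;
\item[(c)] $x_j>y_j$, and $\Re(m(p)p^{-it_j})\le-0.8$ for $x_j<p\le2x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\phi\ge0$ that is supported in $[1,2]$ and has integral $1$. Put
\[
\hat\phi(z)=\int\phi(v)e^{-zv}\dee v,\qquad\psi(v)=v\sum_{n\ge1}\frac{\phi^{*n}(v)}n.
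\]
The convolution power $\phi^{*n}$ is supported in $[n,2n]$, and its derivatives are bounded by those of $\phi$. Hence $\psi\ge0$, $\psi$ vanishes on $[0,1]$, and $\psi,\psi',\psi''$ are at most $C_0v$ in modulus for some constant $C_0$.

Let $\lambda_j=\delta_{j-1}/2$, so that $\delta_j=e^{-\lambda_j\ell_j/4}$. Taking $t_j$ large, we may assume that
\[
\lambda_j\ell_j\ge1,\qquad\delta_j\le\lambda_j/100,\qquad2C_0\delta_j\le\ell_j,\qquad x_j>y_j.
\]
We define
\[
k_j(u)=e^{-\lambda_ju}-e^{-\delta_ju}-e^{-\lambda_ju}\psi(u/\ell_j).
\]
Property (i) holds because $(u/\ell_j)e^{-\lambda_ju}\le1$.

\emph{The size of $m(p)$.} We claim that
\begin{equation}\label{eq:room}
e^{-\lambda_ju}\psi(u/\ell_j)\le e^{-\delta_ju/2}-e^{-\delta_ju}\qquad(u\ge0).
\end{equation}
This is clear for $u\le\ell_j$. If $u>\ell_j$, then $e^{-(\lambda_j-\delta_j)u}\le e^{-\lambda_j\ell_j/2}=\delta_j^2$. The left-hand side is therefore at most
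\[
C_0\frac{u}{\ell_j}\delta_j^2e^{-\delta_ju}\le\frac{\delta_ju}2e^{-\delta_ju}\le e^{-\delta_ju}(e^{\delta_ju/2}-1),
\]
which proves the claim. Since $\delta_j/2=\lambda_{j+1}$, we deduce that
\begin{equation}\label{eq:telescope}
|k_j(u)|\le e^{-\lambda_{j+1}u}-e^{-\lambda_ju}.
\end{equation}
The right-hand sides telescope, so $\sum_j|k_j(u)|\le1$. This proves (ii) and (a).

If $x_j<p\le2x_j$, then
\[
-k_j(\log p)\ge p^{-\delta_j}-p^{-\lambda_j}\ge e^{-1/20}2^{-1/100}-e^{-5}>0.9.
\]
The other terms of $m(p)$ then have total modulus at most $0.1$, and (c) follows.

\emph{The zeroes.} For $\Re(z)>0$, we have $|\hat\phi(\ell_jz)|<1$ and
\[
\int_0^\infty\psi(u/\ell_j)e^{-zu}\frac{\mathrm{d}u}u=\sum_{n\ge1}\frac{\hat\phi(\ell_jz)^n}n=-\log\big(1-\hat\phi(\ell_jz)\big).
\]
Together with Frullani's integral, this yields
\[
\Phi_j(z)=\frac{z+\delta_j}{z+\lambda_j}\Big(1-\hat\phi\big(\ell_j(z+\lambda_j)\big)\Big).
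\]
Since $\hat\phi(0)=1$, this function is entire. It vanishes at $-\delta_j$, and it has no zero with $\Re(z)\ge0$.

If $\Re(z')>-0.04$ and $v\in[1,2]$, then $|e^{-\ell_jz'v}|\le t_j^{0.08}$. It follows that
\[
|1-\hat\phi(\ell_jz')|\le2\ell_j|z'|t_j^{0.08}\qquad\text{and}\qquad\hat\phi(\ell_jz')\ll\frac{t_j^{0.08}}{1+|z'|},
\]
the latter by integration by parts. Take $z'=z+\lambda_j$. The first bound proves (iii) for $|z|\le2$, and the second proves it for $|z|>2$. Part (b) now follows from Proposition \ref{prop:transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
(a) Apply Lemma \ref{lem:extremal}, with $t_j$ so large that $\eps(t_j)\le\delta_{j-1}/8$ and that $A(x)\ge10/\delta_{j-1}$ for all $x\ge x_j$. This is possible because $x_j\to\infty$ with $t_j$. Then $\delta_j\le t_j^{-\eps(t_j)}$.

Since $|m(p)|\le1$, the number $m(p)$ is the midpoint of two points of the unit circle. Let $h(p)$ be one of these two points, chosen uniformly at random and independently for each $p$. Fix an outcome for which Lemma \ref{lem:random} holds with $X_p=h(p)-m(p)$. Let $f$ be the completely multiplicative function with $f(p)=h(p)$.

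For $\sigma>0.96$, the higher prime powers contribute $O(1)$ to $\log L(s,f\chi)$. Hence
\[
L(s,f\chi)=M(s,\chi)e^{R(s,\chi)},
\]
with $R$ holomorphic and $R\ll(\log qT)^{0.8}$. So $L(s,f)$ has the same zeroes as $M(s,1)$. The bound on the partial sums follows from Proposition \ref{prop:transfer} and \eqref{eq:perron}.

We have $\log t_j\le x_j^{1/20}$. By Lemma \ref{lem:extremal}(c), relation \eqref{eq:random} and the prime number theorem,
\[
\Big|\sum_{x_j<p\le2x_j}f(p)p^{-it_j}\log p\Big|\ge(0.8-o(1))x_j\qquad(j\to\infty).
\]
For large $j$, Lemma \ref{lem:omega} then provides $v\in[x_j,2x_j]$ such that $|E_f(v)|\ge v/(12t_j)$. Here
\[
t_j=(20\log x_j)^{8/\delta_{j-1}}\le(\log v)^{9/\delta_{j-1}}\le(\log v)^{A(v)-1}.
\]
This completes the proof of (a).

\medskip
(b) This time we take
\[
k_j(u)=e^{-u/2}-e^{-\delta_ju},\qquad\Phi_j(z)=\frac{z+\delta_j}{z+1/2},\qquad x_j=e^{1/(20\delta_j)}.
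\]
The parameters are chosen in the order $t_1,\delta_1,t_2,\delta_2,\dots$. Given $t_j$, choose $\delta_j\le\min\{1/100,\Delta(t_j)\}$ so small that $x_j>y_j$ and that $\xi(v)\le1/(jt_j)$ for all $v\ge x_j$. Then choose $t_{j+1}\ge t_j^2$ so large that
\[
y_{j+1}>2x_j\qquad\text{and}\qquad y_{j+1}^{-\delta_j}\le\frac{2^{-j}}{10D}.
\]
Properties (i) and (iii) are clear. Since $|k_i(\log p)|\le p^{-\delta_i}$, we have
\[
\sum_{i<j}|k_i(\log p)|\le\frac1{10D}\qquad(y_j<p\le y_{j+1}).
\]
This gives (ii) and the bound $|m(p)|\le1+1/(10D)$. As before, $-k_j(\log p)>0.9$ on $(x_j,2x_j]$, so $\Re(m(p)p^{-it_j})\le-0.8$ there.

Let $f_0$ be the multiplicative function with $L(s,f_0)=M(s,1)$. By Proposition \ref{prop:transfer} and \eqref{eq:perron}, its partial sums are $O(x^{0.98})$. Let $f$ be the $(D-1)$-fold convolution of $f_0$. Then
\[
|\Lambda_f|\le(D-1)\Big(1+\frac1{10D}\Big)\Lambda\le D\Lambda.
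\]
By the hyperbola method, the partial sums of $f$ save a power of $x$. So $f\in\CF_D$.

The zeroes of $L(s,f)=M(s,1)^{D-1}$ with $\sigma>0.96$ are the points $1-\delta_j+it_j$, each with multiplicity $D-1$. Finally, $f(p)=(D-1)m(p)$. For large $j$, Lemma \ref{lem:omega} thus provides $v\in[x_j,2x_j]$ with
\[
|E_f(v)|\ge\frac{v}{12t_j}\ge\frac j{12}\,\xi(v)v.
\]

\medskip
(c) Carry out the construction of (b) with $D=2$, taking $t_{j+1}$ so large that, in addition,
\begin{equation}\label{eq:tail}
\sum_{p>y_{j+1}}\frac{e^{w(\log p)}}{p^{1+\delta_j}}\le2^{-j}.
\end{equation}
This is possible because $w(u)=o(u)$. We now switch off each zero when the next one appears. Define $f$ by
\[
L(s,f)=\exp\Big(\sum_j\ \sum_{y_j<p\le y_{j+1}}\frac{k_j(\log p)p^{it_j}}{p^s}\Big).
\]
Then $|\Lambda_f|\le\Lambda$. Moreover, $f=f_0*g$, where
\[
L(s,g)=\exp\Big(-\sum_j\ \sum_{p>y_{j+1}}\frac{k_j(\log p)p^{it_j}}{p^s}\Big).
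\]
The function $w$ is concave and non-negative, hence subadditive. So \eqref{eq:tail} implies that $\sum_n|g(n)|e^{w(\log n)}/n<\infty$. The partial sums of $f_0$ are $\ll x^{0.98}\ll xe^{-w(\log x)}$, and therefore
\[
\sum_{n\le x}f(n)\ll\sum_{n\le x}|g(n)|\frac xne^{-w(\log(x/n))}\le xe^{-w(\log x)}\sum_n\frac{|g(n)|e^{w(\log n)}}n\ll xe^{-w(\log x)}.
\]
The series for $\log L(s,g)$ converges absolutely on $\sigma=1$, so $L(s,f)=M(s,1)L(s,g)$ does not vanish on that line. The lower bound for $E_f$ follows from Lemma \ref{lem:omega} exactly as in (b). \qed

\section{Rankin--Selberg convolutions}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $m(p)$ and the random variables $h(p)$ be as in the proof of Theorem \ref{thm:sharp}(a). Let $U_p$ be Haar-distributed in $\mathrm U(k)$, with all the variables $U_p$ and $h(p)$ independent.

For $d\ge1$ and $|c|=1$, let $R_d(c)$ be a diagonal matrix of size $d$ and determinant $c$ whose entries are the $d$ distinct $d$-th roots of a unimodular number. Then $\mathrm{tr}\,R_d(c)^j=0$ for $1\le j<d$. We set
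\[
A_p=\mathrm{diag}\big(U_p,\ R_{n-k}(\det U_p^{-1})\big),\qquad A_p'=\mathrm{diag}\big(U_p',\ R_{n'-k}(\det U_p'^{-1})\big),
\]
where $U_p'=h(p)\overline{U_p}$. These matrices lie in $\SU(n)$ and $\SU(n')$.

The character $s_\lambda$ of $S_\lambda$ is a universal polynomial in the traces of the first $|\lambda|$ powers of a matrix. Since $n-k>k$ and $n'-k>k$, we have
\[
s_\lambda(A_p)=s_\lambda(U_p),\qquad s_\lambda(A'_p)=h(p)^{|\lambda|}\,\overline{s_\lambda(U_p)}\qquad(|\lambda|\le k).
\]
Let $r=S_\lambda(V)\otimes S_\mu(V^*)\otimes W$ be $k$-admissible. We compute the mean of $\mathrm{tr}\,r(A_p,A'_p)$ using Schur orthogonality on $\mathrm U(k)$ and Pieri's rule. There are three cases.
\begin{enumerate}
\item[(1)] If $W$ is trivial, the mean is $1_{\lambda=\mu}$. This equals $e(r)$, because $k<\min\{n,n'\}$.
\item[(2)] If $W$ is standard, the mean is $m(p)$ when $\lambda$ is obtained from $\mu$ by adding one box, and it is $0$ otherwise.
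\item[(3)] If $W$ is the dual, the mean is $\overline{m(p)}$ when $\mu$ is obtained from $\lambda$ by adding one box, and it is $0$ otherwise.
\end{enumerate}
In the last two cases, $e(r)=0$.

There are only finitely many admissible $r$. So we may fix an outcome for which Lemma \ref{lem:random} applies to all the centred traces at once. For $\sigma>0.96$, each $L(s,r,\chi)$ is then equal to one of
\[
1,\qquad L(s,\chi),\qquad M(s,\chi),\qquad\overline{M(\bar s,\bar\chi)},
\]
multiplied by $e^{R}$, where $R$ is holomorphic and $R\ll(\log qT)^{0.8}$. The factor $L(s,\chi)$ occurs exactly when $e(r)=1$. Part (a) thus follows from Proposition \ref{prop:transfer}. Since $L(s,A\times A')=M(s,1)e^R$, part (b) follows from Lemma \ref{lem:extremal}(b).
\end{proof}

For the last theorem, we quote a special case of \cite[Lemma 3.2]{HT2}.

\begin{lemma}\label{lem:HT}
Let $\pi_1,\dots,\pi_r$ be pairwise non-isomorphic unitary cuspidal representations over $K$, and let
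\[
E=\sum_{j,k}\log C(\pi_j\times\tilde\pi_k)+\sum_{\substack{j<k,\ \tau\in\mathbb R\\ \pi_j\cong\pi_k[\tau]}}\frac1{|\tau|}.
\]
Then $\prod_{j,k}L(s,\pi_j\times\tilde\pi_k)$ has at most $r$ zeroes, counted with multiplicity, with $\sigma\ge1-1/(7rE)$ and $|t|\le1/(12\sqrt rE)$.
\end{lemma}

We also use two standard facts recalled in \cite{HT2}. Rankin--Selberg $L$-functions do not vanish for $\sigma\ge1$, and $C(\pi\times\pi')\le C(\pi)^{n'}C(\pi')^n$.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Implied constants may depend on $n$, $n'$ and $[K:\mathbb Q]$. Let $\beta+i\gamma$ be a zero in the region \eqref{eq:standard}. Put
\[
\pi_1=\pi'[\gamma],\qquad\pi_2=\tilde\pi_1^{\,\iota}\otimes\bar\omega,\qquad\CL=\log\big(C(\pi)C(\pi')C(\omega)(|\gamma|+3)\big).
\]
The logarithms of all conductors that appear below are $O(\CL)$. Applying $\iota$ to both factors does not change a Rankin--Selberg $L$-function, and $\tilde\pi^\iota\cong\pi\otimes\bar\omega$. Hence
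\begin{equation}\label{eq:symmetry}
\overline{L(\bar s,\pi\times\pi_1)}=L(s,\tilde\pi\times\tilde\pi_1)=L(s,\tilde\pi^\iota\times\tilde\pi_1^{\,\iota})=L(s,\pi\times\pi_2).
\end{equation}
Thus $L(s,\pi\times\pi_1)$ and $L(s,\pi\times\pi_2)$ are entire, and both vanish at $\beta$. In particular, neither $\pi_1$ nor $\pi_2$ is of the form $\tilde\pi[\tau]$.

First, apply Lemma \ref{lem:HT} to the pair $\tilde\pi,\pi_1$. The product there contains both $L(s,\pi\times\pi_1)$ and its conjugate. So there is $c_1\gg1$ such that
\begin{equation}\label{eq:onezero}
L(s,\pi\times\pi_1)\text{ has at most one zero with }\sigma\ge1-c_1/\CL\text{ and }|t|\le c_1/\CL,
\end{equation}
counted with multiplicity. We take $c\le c_1$, so that this zero is $\beta$.

Next, suppose that $\pi_2\not\cong\pi_1$. If $\pi_2\cong\pi_1[\tau]$, then $\beta+i\tau$ is a second zero of $L(s,\pi\times\pi_1)$, so $|\tau|>c_1/\CL$ by \eqref{eq:onezero}. In every case, Lemma \ref{lem:HT} therefore applies to the triple $\tilde\pi,\pi_1,\pi_2$ with $E\ll\CL$. The corresponding product contains the four factors
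\[
L(s,\pi\times\pi_1),\qquad L(s,\tilde\pi\times\tilde\pi_1),\qquad L(s,\pi\times\pi_2),\qquad L(s,\tilde\pi\times\tilde\pi_2).
\]
Each of them vanishes at $\beta<1$, and no factor of the product has a pole there. If $c$ is small enough, this contradicts the lemma with $r=3$.

Hence $\pi_2\cong\pi_1$, which is the stated condition on $\gamma$. If it holds for two ordinates $\gamma$ and $\gamma'$, then $\pi_1\cong\pi_1[2(\gamma'-\gamma)]$, and comparing central characters gives $\gamma=\gamma'$. So all zeroes in \eqref{eq:standard} have the same ordinate. By \eqref{eq:onezero}, there is at most one of them, and it is simple.
\end{proof}

\end{document}
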